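\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
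\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Distinction for non-reductive groups]{Distinguished representations of non-reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of points of an arbitrary linear algebraic group over a $p$-adic field, and let $H$ be the fixed subgroup of an involution.
We prove that every irreducible smooth representation of $G$, admissible or not, has a finite dimensional space of $H$-invariant linear forms.
The same holds for the higher $\Ext$ groups and for finite central extensions of $G$.
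As a consequence, $L^2(H\bs G)$ has finite multiplicities.
For the Galois pair $((A\otimes E)^\times, A^\times)$ attached to any finite dimensional algebra $A$ and any quadratic extension $E$, we show that the multiplicity is at most one.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a finite extension $F$ of $\Q_p$, a linear algebraic group $\bG$ over $F$ and an involution $\theta$ of $\bG$.
Put $G=\bG(F)$ and $H=\bG^\theta(F)$.
The \textit{multiplicity} of an irreducible smooth complex representation $\pi$ of $G$ is the dimension of $\Hom_H(\pi,\C)$, and $\pi$ is \textit{$H$-distinguished} when this dimension is positive.
Most work on distinction assumes that $\bG$ is reductive.
Here $\bG$ is arbitrary, and we consider the following basic question.
\begin{quote}\textbf{Problem.}
Is the multiplicity of every irreducible smooth representation of $G$ finite?
Does $L^2(H\bs G)$ decompose with finite multiplicities?
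\end{quote}

The question originates in harmonic analysis on real symmetric spaces.
Van den Ban \cite{vdB87} proved that the Plancherel multiplicities of a semisimple symmetric space are finite, and Benoist \cite{Ben84} proved that they are at most one for exponential solvable groups.
The finite multiplicity problem for more general real groups was studied by Lipsman \cite{Lip96}.

Over $p$-adic fields, the two extreme cases are understood.
For connected reductive $\bG$, finiteness is a theorem of Delorme \cite{Del10}.
Sakellaridis and Venkatesh \cite{SV17} gave a proof based on the wavefront property, and Aizenbud and Sayag \cite{AS20} extended the result to the groups $\Ext_H^i(\pi,\C)$.
For unipotent $\bG$, Matringe \cite{Mat20} showed that the multiplicity is at most one.
Some particular groups in between have also been treated, such as the mirabolic subgroup of $\GL_n$ with its Galois involution \cite{Kab04}.
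As far as we know, the general case has remained open, even for solvable groups.

The difficulty is that irreducible representations need not be admissible.
For example, the group of affine maps $x\mapsto ax+b$ acts irreducibly on $C_c^\infty(F^\times)$, and every compact open subgroup fixes an infinite dimensional subspace.
The finiteness proofs for reductive groups rely on admissibility, and so does the method of Gelfand and Kazhdan.

Our first result solves the problem for all $\bG$.

\begin{thm}\label{thm:A}
Let $\bG$ be a linear algebraic group over $F$ with an involution $\theta$.
Let $\pi$ be an irreducible smooth representation of $G$, and let $\tau$ be a finite dimensional smooth representation of $H$ which is trivial on the unipotent radical of $H$.
Then
\[
\dim\Ext_H^i(\pi,\tau)<\infty\qquad\text{for all } i\geq0.
\]
The same holds if $G$ is a finite central extension of $\bG(F)$ and $H$ is the inverse image of $\bG^\theta(F)$.
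\end{thm}

More precisely, we attach to $\pi$ an irreducible representation $\sigma$ of a cover of a reductive group.
It does not depend on $\theta$, and $\Ext^i_H(\pi,\tau)$ is a finite direct sum of $\Ext$ groups of $\sigma$ over symmetric subgroups (Theorem \ref{thm:reduction}).
Covers arise in this reduction even when $G$ is linear.

Our second result extends the multiplicity one theorem of Flicker \cite{Fli91} and Coniglio-Guilloton \cite{CG16} from central simple algebras to all finite dimensional algebras.

\begin{thm}\label{thm:B}
Let $A$ be a finite dimensional associative $F$-algebra with unit and $E/F$ a quadratic field extension.
For every irreducible smooth representation $\pi$ of $(A\otimes_FE)^\times$ and every smooth character $\chi$ of $A^\times$ trivial on $1+\rad A$, we have
\[
\dim\Hom_{A^\times}(\pi,\chi)\leq1.
\]
\end{thm}

This applies, for instance, to all parabolic subgroups of inner forms of $\GL_n$, to the groups $\GL_n(F[t]/(t^k))$ and to automorphism groups of quiver representations.
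The two theorems also settle the second half of the problem.

\begin{cor}\label{cor:C}
For every $\bG$ and $\theta$, almost all multiplicities in the Plancherel decomposition of $L^2(\bG^\theta(F)\bs\bG(F))$ are finite.
For the pairs of Theorem \ref{thm:B}, this decomposition is multiplicity free.
\end{cor}

The proofs use the little group method of Mackey \cite{Mac58}, as developed for algebraic groups by Duflo \cite{Duf82} and in the sheaf-theoretic form of Bernstein and Zelevinsky \cite{BZ76}.
At each step, only finitely many $H$-orbits contribute, and their stabilizers again form symmetric pairs.
Reductions of this kind appear in \cite{Ben84} and \cite{Mat20}, and for finite groups in \cite{AA24}.
For Theorem \ref{thm:B}, we arrange that all little groups are unit groups of subalgebras, as in the work of Boyarchenko \cite{Boy11} on nilpotent algebras.
Then at most one orbit contributes.
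The remaining point is that the metaplectic obstruction vanishes at the last step, because the action on the Heisenberg group factors through unitary groups.

The paper is arranged as follows.
Section 1 sets up covers and collects some homological facts.
Section 2 treats covers of reductive groups.
Section 3 contains the decomposition along $H$-orbits, and Section 4 deals with the groups at which this decomposition gives no further reduction.
Unit groups of algebras are studied in Section 5.
The results stated above are deduced in Section 6.

\section{Preliminaries}
We fix a nontrivial additive character $\psi$ of $F$.
Algebraic groups are linear and may be disconnected.
They, their subgroups and their automorphisms are defined over $F$.
Lie algebras are denoted by gothic letters.
A group is \textit{reductive} if its unipotent radical is trivial.
An \textit{involution} is an automorphism whose square is the identity.
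We say that $\bG'$ is \textit{smaller} than $\bG$ if $\dim\bG'<\dim\bG$, or if the dimensions agree and $\bG'$ has fewer geometric connected components.

\subsection{Covers and symmetric pairs}
A \textit{cover} of $\bG$ is a locally profinite group $G$ together with a continuous open surjective homomorphism $G\to\bG(F)$ whose kernel is finite and central.
The group $\bG(F)$ itself is an example.

A cover has a unique splitting over $\bN(F)$ for each unipotent subgroup $\bN$, and this splitting is continuous.
We recall why.
Uniqueness holds because $\bN(F)$ is divisible.
If $\dim\bN=1$, divisibility also shows that the inverse image of $\bN(F)\cong F$ is commutative.
A splitting then sends $x$ to the $n$-th power of any lift of $x/n$, where $n$ is the order of the kernel.
The general case follows by writing $\bN=\bN'\rtimes\mathbb{G}_a$ and using uniqueness for $\bN'$.
We therefore regard $\bN(F)$ as a subgroup of $G$.
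It is an increasing union of compact subgroups.
If $\bN$ is normal in $\bG$, then $\bN(F)$ is normal in $G$ and $G/\bN(F)$ is a cover of $\bG/\bN$.

Let $\theta$ be an involution of $\bG$ and $H$ the inverse image of $\bG^\theta(F)$ in $G$.
We call $(G,H)$ a \textit{symmetric pair} and put $\fh=\fg^\theta$.
We do not assume that $\theta$ lifts to $G$.
A \textit{coefficient} is a finite dimensional smooth representation of $H$ which is trivial on the $F$-points of the unipotent radical of $\bG^\theta$.

\begin{lem}\label{lem:basic}
Let $(G,H)$ be a symmetric pair.
\begin{itemize}
\item[(1)] A coefficient is trivial on $\bN(F)$ for every unipotent subgroup $\bN$ of $\bG^\theta$.
\item[(2)] Let $\bN$ be a $\theta$-stable normal unipotent subgroup of $\bG$.
Then $(\bG/\bN)^\theta=\bG^\theta/\bN^\theta$, and the corresponding symmetric pair is $(G/\bN(F), H/\bN^\theta(F))$.
\end{itemize}
\end{lem}

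\begin{proof}
(1) After dividing $\bG^\theta$ by its unipotent radical, we may assume that it is reductive.
For a nilpotent $X\in\fh$, the Jacobson--Morozov theorem shows that $\exp X$ is $H$-conjugate to $\exp(t^2X)$ for all $t\in F^\times$.
Hence $\exp X$ lies in every open normal subgroup of $H$, in particular in the kernel of the coefficient.

(2) Let $g\in\bG(F)$ be such that $n=g^{-1}\theta(g)$ lies in $\bN(F)$.
Then $\theta(n)=n^{-1}$, so $gn^{1/2}$ is fixed by $\theta$.
The same argument applies over an algebraic closure of $F$.
\end{proof}

\subsection{Representations}
Representations are smooth and complex, except for the unitary representations in Section 6.
They are not assumed to be admissible.
All $\Ext$ groups are taken in the category of smooth representations.
We write $\pi^\vee$ for the smooth dual of $\pi$ and $\pi_N$ for its space of $N$-coinvariants.
The functors $\Ind$ and $\ind$ are unnormalized smooth induction and compact induction.

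For a cover $G$, put $\delta_G(g)=|\det(\Ad(g)|_{\fg})|$.
If $L\subset G$ is the inverse image of the $F$-points of an algebraic subgroup, put $\delta_{L,G}=\delta_L\delta_G^{-1}$.
This is a positive character of $L$, trivial on unipotent subgroups, and
\[
(\ind_L^G\sigma)^\vee\cong\Ind_L^G(\sigma^\vee\delta_{L,G})
\]
for every representation $\sigma$ of $L$; see \cite[\S2]{BZ76}.
The next lemma is standard (cf.\ \cite{Pra18}).

\begin{lem}\label{lem:ext}
Let $G$ and $L$ be as above.
Let $\pi$, $\pi'$, $\tau$ be representations of $G$ with $\dim\tau<\infty$, and let $\sigma$ be a representation of $L$.
\begin{itemize}
\item[(1)] Let $N$ be a closed normal subgroup of $G$ which is an increasing union of compact subgroups and acts trivially on $\tau$.
Then
\[
\Ext^i_G(\pi,\tau)\cong\Ext^i_{G/N}(\pi_N,\tau)\cong\Ext^i_G(\pi_N,\tau).
\]
\item[(2)] $\Ext^i_G(\pi,\Ind_L^G\sigma)\cong\Ext^i_L(\pi,\sigma)$ and $\Ext^i_G(\pi,\pi'^\vee)\cong\Ext^i_G(\pi',\pi^\vee)$.
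\item[(3)] $\Ext^i_G(\ind_L^G\sigma,\tau)\cong\Ext^i_L(\sigma,\tau\delta_{L,G})$.
\end{itemize}
\end{lem}

\begin{proof}
An adjunction between two exact functors extends to $\Ext$ groups.
Applied to coinvariants and inflation, this gives (1).
Applied to restriction and $\Ind$, it gives the first part of (2).
The second part is clear for $i=0$.
It follows for all $i$ because the smooth dual of a projective resolution is an injective resolution.
Finally, by (2) both sides of (3) are isomorphic to $\Ext^i_L(\tau^\vee,\sigma^\vee\delta_{L,G})$.
\end{proof}

Suppose that $\bN$ is as in Lemma \ref{lem:basic}(2) and that $\bN(F)$ acts trivially on $\pi$.
A coefficient $\tau$ of $(G,H)$ is then a coefficient of the quotient pair, and
\begin{equation}\label{eq:quotient}
\Ext^i_H(\pi,\tau)\cong\Ext^i_{H/\bN^\theta(F)}(\pi,\tau).
\end{equation}

\section{Reductive groups}
We need the reductive case of Theorem \ref{thm:A} for covers and with coefficients.
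The proof adapts the arguments given for linear groups in \cite[\S5]{SV17} and \cite{AS20}.

\subsection{Polar decomposition}
Let $(G,H)$ be a symmetric pair with $\bG$ connected and reductive.
By Benoist and Oh \cite[Theorem 1.1]{BO07} (see also \cite{DS11}), there are a compact set $\Omega\subset G$ and finitely many $F$-split tori $\bT_j$, on which $\theta$ acts by inversion, such that
\begin{equation}\label{eq:polar}
G=\bigcup_jHT_j\Omega.
\end{equation}
Here $T_j$ is the inverse image of $\bT_j(F)$.
The cited theorem concerns $\bG(F)$, and the statement for $G$ follows by taking inverse images.

\begin{lem}\label{lem:wave}
Let $K_0$ be a compact open subgroup of $G$ and $H_0$ an open subgroup of $H$.
There are a subset $\Sigma$ and a compact open subgroup $K$ of $G$ such that $G=H\Sigma$ and $Ks\subset H_0sK_0$ for all $s\in\Sigma$.
\end{lem}

\begin{proof}
Take $\Sigma=\bigcup_jT_j\Omega$.
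The group $K_1=\bigcap_{w\in\Omega}wK_0w^{-1}$ is open since $\Omega$ is compact.
Fix $j$ and let $\bM$ be the centralizer of $\bT_j$.
The cocharacters of $\bT_j$ in general position define finitely many parabolic subgroups $\bP=\bM\bU$.
The group $T_j$ is the union of the sets
\[
T_j(\bP)=\{t\in T_j\mid |\alpha(t)|\geq1\text{ for all weights $\alpha$ of $\bT_j$ on $\fu$}\}.
\]
Let $M$ and $P$ be the inverse images of $\bM(F)$ and $\bP(F)$.

We claim that there is a neighborhood $P_0$ of $1$ in $P$ with $t^{-1}P_0t\subset K_1$ for all $t\in T_j(\bP)$.
The commutator on $T_j\times M$ is continuous and bimultiplicative, and takes values in the kernel of the cover, of order $n$ say.
The $n$-th powers have finite index in $\bT_j(F)$, so the centralizer of $T_j$ in $M$ is open.
Let $M_0$ be its intersection with $K_1$.
Choose a lattice $\Lambda\subset\fu$ which is a direct sum of lattices in the weight spaces and satisfies $\exp\Lambda\subset K_1$.
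Then $P_0=M_0\exp\Lambda$ has the required property.

Since $\theta$ inverts $\bT_j$, we have $\fg=\theta(\fu)\oplus\fp$, and hence $\fg=\fh+\fp$.
Thus $H_0P_0$ is a neighborhood of $1$ in $G$.
Choose $K$ inside these neighborhoods, for all $j$ and $\bP$.
For $s=tw$ with $t\in T_j(\bP)$ and $w\in\Omega$, we get $Ks\subset H_0P_0tw\subset H_0tK_1w\subset H_0sK_0$.
\end{proof}

\subsection{Finiteness}
We use the following facts about a cover $G$ of a connected reductive group; see \cite{Ber84}, and also \cite{KS23}.
Irreducible representations are admissible.
Subrepresentations of finitely generated representations are finitely generated.
The category of representations is the product of its Bernstein blocks.
For each block there is a compact open subgroup $K_0$ such that every object of the block is generated by its $K_0$-fixed vectors.

\begin{prop}\label{prop:reductive}
Let $(G,H)$ be a symmetric pair with $\bG$ reductive.
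For every irreducible representation $\pi$ of $G$ and every finite dimensional representation $\tau$ of $H$, the spaces $\Ext^i_H(\pi,\tau)$ are finite dimensional.
\end{prop}

\begin{proof}
Let $G'$ be the inverse image of the $F$-points of the identity component of $\bG$.
The restriction of $\pi$ to $G'$ is a finite sum of irreducible representations, and $\tau$ is a direct summand of $\Ind_{H\cap G'}^H\tau$.
So we may assume that $\bG$ is connected.

The groups $G$ and $H$ are unimodular.
Put $\cS=\ind_H^G\tau^\vee$, so that $\cS^\vee=\Ind_H^G\tau$.
By Lemma \ref{lem:ext},
\[
\Ext^i_H(\pi,\tau)\cong\Ext^i_G(\cS,\pi^\vee).
\]
Take $K_0$ as above for the block of $\pi^\vee$, and apply Lemma \ref{lem:wave} with $H_0=\ker\tau$.
Shrinking $K$, we may assume $K\cap H\subset H_0$.
The $K$-fixed elements of $\cS$ supported on $HK$ form a finite dimensional space.
Let $\cS'$ be the subrepresentation which they generate.

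A function $f\in\Ind_H^G\tau$ annihilates $\cS'$ exactly when $\int_Kf(kg)\,dk=0$ for all $g\in G$.
Suppose that such an $f$ is also $K_0$-fixed.
Then $f(ks)=f(s)$ for $k\in K$ and $s\in\Sigma$, so $f$ vanishes on $\Sigma$ and hence on $G$.
It follows that $\cS/\cS'$ has no nonzero $K_0$-fixed vector.

Consequently, $\cS$ and $\cS'$ have the same component in the block of $\pi^\vee$, and this component is finitely generated.
It has a resolution by finite direct sums of the projective representations $\ind_{K'}^G\C$, with $K'$ compact open.
Each space $\Hom_G(\ind_{K'}^G\C,\pi^\vee)=(\pi^\vee)^{K'}$ is finite dimensional, and the assertion follows.
\end{proof}

\subsection{Semisimple algebras}
Let $E/F$ be a quadratic field extension.
For an $F$-vector space $X$, we write $X_E=X\otimes_FE$.

\begin{prop}\label{prop:flicker}
Let $S$ be a finite dimensional semisimple $F$-algebra, $\sigma$ an irreducible representation of $S_E^\times$ and $\chi$ a character of $S^\times$.
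Then $\dim\Hom_{S^\times}(\sigma,\chi)\leq1$.
\end{prop}

\begin{proof}
The dimension is multiplicative in products, so we may assume that $S$ is simple, with center $Z$.
If $Z_E\cong Z\times Z$, then $S_E^\times\cong S^\times\times S^\times$ and the assertion is Schur's lemma.
Suppose that $Z_E$ is a field.
The character $\chi$ factors through the reduced norm, so it extends to $S_E^\times$, and after twisting $\sigma$ we may assume $\chi=1$.
The assertion is now the multiplicity one theorem for the central simple $Z$-algebra $S$ and the quadratic extension $Z_E/Z$.
It is \cite[Proposition 11]{Fli91} if $S$ is split, and \cite[Appendix]{CG16} in general.
\end{proof}

\section{Orbit decomposition}
In this section, $G$ is a cover of an arbitrary group $\bG$.
We fix normal unipotent subgroups $\bN_0\subset\bN$ of $\bG$ with $\bN/\bN_0$ commutative.

\subsection{Little groups}
The exponential map identifies $V=\fn/\fn_0$ with $\bN(F)/\bN_0(F)$.
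The characters of $V$ are the $\psi_\la=\psi\circ\la$, with $\la$ in the dual space $V^*$.
Let $\bG_\la$ and $G_\la$ be the stabilizers of $\la$ in $\bG$ and $G$.
Then $G_\la$ is a cover of $\bG_\la$.

Let $\pi$ be a representation of $G$ which is trivial on $\bN_0(F)$.
Its largest quotient on which $V$ acts by $\psi_\la$ is a representation of $G_\la$, which we denote by $\pi_\la$.
By Fourier transform, $\pi$ is a non-degenerate module over the function algebra $C_c^\infty(V^*)$.
This gives the following description \cite[\S\S1, 2, 5]{BZ76}.
\begin{itemize}
\item[(S1)] $\pi$ is the space $\Gamma_c(V^*,\cF)$ of compactly supported sections of a $G$-equivariant sheaf $\cF$ with stalks $\pi_\la$.
Subrepresentations correspond to equivariant subsheaves.
\item[(S2)] For a subspace $V'\subset V$, we have $\pi_{V'}=\Gamma_c(V'^\perp,\cF)$.
\item[(S3)] If $L$ is a closed subgroup of $G$ and the orbit $L\la$ is locally closed, then $\Gamma_c(L\la,\cF)\cong\ind_{L\cap G_\la}^L\pi_\la$.
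\end{itemize}

\begin{lem}\label{lem:mackey}
If $\pi$ is irreducible, then $\cO=\{\la\in V^*\mid\pi_\la\neq0\}$ is a single $G$-orbit.
For $\la\in\cO$, the representation $\pi_\la$ is irreducible and $\pi\cong\ind_{G_\la}^G\pi_\la$.
Conversely, if $\sigma$ is an irreducible representation of $G_\la$ on which $\bN(F)$ acts by $\psi_\la$, then $\ind_{G_\la}^G\sigma$ is irreducible.
\end{lem}

\begin{proof}
Each $G$-orbit is open in the set of $F$-points of an algebraic orbit, so it is locally closed.
Let $\la,\la'\in\cO$.
The sections supported outside the closure of $G\la$ form a proper subrepresentation, so they vanish.
Hence $\la'$ lies in the closure of $G\la$.
By symmetry, $G\la$ and $G\la'$ have the same closure.
Both are open and dense in it, so they coincide.
Now (S3) gives $\pi\cong\ind_{G_\la}^G\pi_\la$.
The assertions on irreducibility follow from (S1), since for a sheaf concentrated on $G\la$ the equivariant subsheaves correspond to the $G_\la$-stable subspaces of the stalk at $\la$.
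\end{proof}

\subsection{Orbits of the symmetric subgroup}
Let $\theta$ be an involution of $\bG$ which preserves $\bN$ and $\bN_0$.
For a $G$-orbit $\cO\subset V^*$, put
\[
\cO^-=\{\la\in\cO\mid\theta\la=-\la\}=\cO\cap(V^\theta)^\perp.
\]
If $\la\in\cO^-$, then $\theta(\bG_\la)=\bG_{-\la}=\bG_\la$.
Thus $G_\la$ and $H_\la=H\cap G_\la$ form a symmetric pair.

\begin{lem}\label{lem:finite}
The set $\cO^-$ is a finite union of $H$-orbits, each of which is open and closed in $\cO^-$.
\end{lem}

\begin{proof}
Let $\bX$ be the scheme-theoretic intersection of $(V^\theta)^\perp$ with the algebraic $\bG$-orbit containing $\cO$.
A tangent vector at a geometric point $\la$ of $\bX$ has the form $Y\la$, where $Y$ lies in the Lie algebra of $\bG$ and $\theta(Y\la)=-Y\la$.
Since $\theta(Y\la)=-\theta(Y)\la$, we obtain
\[
Y\la=\tfrac12\bigl(Y+\theta(Y)\bigr)\la.
\]
So every tangent vector to $\bX$ at $\la$ is tangent to the $\bG^\theta$-orbit of $\la$.
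Therefore $\bX$ is smooth, and its geometric $\bG^\theta$-orbits are open and finite in number.
By the implicit function theorem, the $H$-orbits in $\bX(F)$ are open.
Each geometric orbit contains only finitely many of them, because the first Galois cohomology set of a linear algebraic group over $F$ is finite \cite{BS64}.
\end{proof}

\begin{prop}\label{prop:orbit}
Let $\pi$ be an irreducible representation of $G$ trivial on $\bN_0(F)$, let $\cO$ be its orbit, and let $\tau$ be a coefficient.
Then, for all $i\geq0$,
\[
\Ext^i_H(\pi,\tau)\cong\bigoplus_{\la\in H\bs\cO^-}\Ext^i_{H_\la}(\pi_\la,\tau\delta_{H_\la,H}).
\]
The sum is finite, and each $\tau\delta_{H_\la,H}$ is a coefficient of $(G_\la,H_\la)$.
\end{prop}

\begin{proof}
The group $\bN^\theta(F)$ is normal in $H$, acts trivially on $\tau$ and maps onto $V^\theta$.
By (S2), (S3) and Lemma \ref{lem:finite},
\[
\pi_{\bN^\theta(F)}=\Gamma_c(\cO^-,\cF)\cong\bigoplus_{\la\in H\bs\cO^-}\ind_{H_\la}^H\pi_\la,
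\]
and this sum is finite.
The formula follows from Lemma \ref{lem:ext}(1) and (3), applied to the cover $H$ of $\bG^\theta$.
The last assertion follows from Lemma \ref{lem:basic}(1).
\end{proof}

\section{Groups of Jacobi type}
Let $\bU$ be the unipotent radical of $\bG$ and $\fz$ the center of $\fu$.
We say that $\bG$ is of \textit{Jacobi type} if $\fz$ is a line on which $\bG$ acts trivially and $[\fu,\fu]\subset\fz$.
The case $\fu=\fz$ is allowed.

\begin{lem}\label{lem:smaller}
Suppose that $\bG$ is neither reductive nor of Jacobi type.
Then $\fu$ has a commutative ideal $\fv$, stable under $\bG$ and under all automorphisms of $\bG$, such that $\bG_\la/\exp(\ker\la)$ is smaller than $\bG$ for every $\la\in\fv^*$.
\end{lem}

\begin{proof}
For $\fv\neq0$, the last condition can fail only if $\ker\la=0$ and $\bG_\la=\bG$, that is, only if $\fv$ is a line on which $\bG$ acts trivially.
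If $\fz$ is not such a line, take $\fv=\fz$.
Otherwise $\fu$ has nilpotency class $r\geq3$.
Let $\fv$ be the $(r-1)$-st term of its lower central series.
It is commutative since $2(r-1)>r$, and $\bU$ acts nontrivially on it.
\end{proof}

For the rest of this section, $\bG$ is of Jacobi type and $G$ is a cover of $\bG$.
We use Mostow's theorem \cite{Mos56}: in characteristic $0$, Levi subgroups exist, they are conjugate under the rational points of the unipotent radical, and every reductive subgroup lies in one of them.
Choose a Levi subgroup $\bR$ of $\bG$ and an $\bR$-stable complement $W$ of $\fz$ in $\fu$.
The bracket $W\times W\to\fz$ is non-degenerate.

The pair $(\bR,W)$ is unique up to conjugation by $\bU(F)$.
Indeed, any other $\bR$-stable complement is the graph of $[w,\cdot\,]$ for some $\bR$-fixed $w\in W$, and so it equals $\Ad(\exp w)W$.
Given an involution $\theta$, we can choose $\bR$ and $W$ to be $\theta$-stable, by applying Mostow's theorem to $\bG\rtimes\langle\theta\rangle$.

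Fix a nonzero $\la\in\fz^*$.
Then $\la([x,y])$ is a symplectic form on $W$, and $\bU(F)$ is its Heisenberg group.
By \cite[Chapter 2]{MVW87}, $\bU(F)$ has a unique irreducible representation $\omega$ with central character $\psi_\la$.
Its endomorphisms are scalars, and every representation of $\bU(F)$ with this central character is a direct sum of copies of $\omega$.
Moreover, $\omega$ extends to the Weil representation of $\Mp(W)\ltimes\bU(F)$, where $\Mp(W)$ is the metaplectic double cover of $\Sp(W)$.

Let $R_0$ be the inverse image of $\bR(F)$ in $G$, so that $G=R_0\ltimes\bU(F)$.
The fiber product
\[
R=R_0\times_{\Sp(W)}\Mp(W)
\]
is a cover of $\bR$, and $\omega$ is a representation of $R\ltimes\bU(F)$.

\begin{prop}\label{prop:jacobi}
Let $\pi$ be an irreducible representation of $G$ on which $\exp\fz$ acts by $\psi_\la$.
\begin{itemize}
\item[(1)] There is an irreducible representation $\sigma$ of $R$ with $\pi\cong\sigma\otimes\omega$.
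Up to isomorphism, $(R,\sigma)$ does not depend on $(\bR,W)$.
\item[(2)] Let $\theta$ be an involution which preserves $\bR$ and $W$, and let $\tau$ be a coefficient.
Let $H'$ be the inverse image of $\bR^\theta(F)$ in $R$.
If $\theta$ is trivial on $\fz$, then all $\Ext^i_H(\pi,\tau)$ vanish.
Otherwise there is a character $\xi$ of $H'$ such that
\[
\Ext^i_H(\pi,\tau)\cong\Ext^i_{H'}(\sigma,\tau\xi^{-1})\qquad\text{for all }i\geq0.
\]
\item[(3)] If $\omega|_{\bU(F)}$ extends to a representation of $G$, then the factorization in \textup{(1)} and the assertion \textup{(2)} also hold with $R_0$ in place of $R$ and this extension in place of $\omega$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Put $\sigma=\Hom_{\bU(F)}(\omega,\pi)$, and let $r\in R$ act by $\phi\mapsto\pi(r)\phi\,\omega(r)^{-1}$.
This action is smooth because $\phi$ is determined by its value at one nonzero vector.
Evaluation gives an isomorphism $\sigma\otimes\omega\to\pi$, and so $\sigma$ is irreducible.
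The independence follows from the conjugacy of the pairs $(\bR,W)$.

(2) If $\theta$ is trivial on $\fz$, apply Lemma \ref{lem:ext}(1) with $N=\exp\fz$.
Otherwise $\theta$ acts on $\fz$ by $-1$.
Both eigenspaces $W^\pm$ of $\theta$ are then isotropic, and hence Lagrangian.
We have
\[
H=(H\cap R_0)\ltimes\exp W^+.
\]
The representation $\omega$ can be realized on $C_c^\infty(W^+)$, with $\exp W^+$ acting by translations.
Therefore $\omega_{\exp W^+}$ is a line, on which $H'$ acts by a character $\xi$.
It follows that $\pi_{\exp W^+}\cong\sigma\xi$.
Now apply Lemma \ref{lem:ext}(1), first to $\exp W^+$ and then to the finite kernel of $H'\to H\cap R_0$.

(3) The two arguments use only that $\omega$ is a representation of $R\ltimes\bU(F)$ extending the Heisenberg representation.
\end{proof}

\section{Unit groups of algebras}
Let $E/F$ be a quadratic field extension with conjugation $c$.
Fix $\iota\in E^\times$ with $\iota^c=-\iota$.
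For a linear form $\la$ on an $F$-vector space $X$, let $\la_E$ be its $E$-linear extension, and define $\la^\sharp\colon X_E\to F$ by
\[
\la^\sharp(x+\iota y)=\la(y),\qquad x,y\in X.
\]
The forms $\la^\sharp$ are exactly the $F$-linear forms on $X_E$ which change sign under $c$.
An $E$-linear automorphism of $X_E$ preserves $\la^\sharp$ if and only if it preserves $\la_E$.

Let $A$ be a finite dimensional $F$-algebra with radical $J$.
We view $A_E^\times$ as the group of points of an algebraic group over $F$.
Then $(A_E^\times,A^\times)$ is the symmetric pair defined by $c$.

\subsection{Isotropic ideals}
Let $I\subset J$ be a two-sided ideal of $A$, and let $\la\in I^*$ satisfy $\la([A,I])=0$.
We call a two-sided ideal $I'$ \textit{isotropic} if
\[
I\subsetneq I'\subset J,\qquad[I',I']\subset I,\qquad\la([I',I'])=0.
\]
By Wedderburn's principal theorem, $A=S\oplus J$ for a semisimple subalgebra $S$.
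Since $S\otimes_FS^{\mathrm{op}}$ is semisimple, we can write $J=W\oplus I$ as $S$-bimodules.

\begin{lem}\label{lem:anisotropic}
Suppose that there is no isotropic ideal.
\begin{itemize}
\item[(1)] We have $J^2\subset I$, and $\beta(x,y)=\la([x,y])$ is a symplectic form on $W$.
\item[(2)] $W$ is an orthogonal direct sum of sub-bimodules $W_j$ with the following property.
There are a finite extension $L_j/F$, a nontrivial $F$-linear involution $*$ of $L_j$, and an action of $L_j$ on $W_j$ by bimodule endomorphisms, such that $\beta(lx,y)=\beta(x,l^*y)$ for $l\in L_j$ and $x,y\in W_j$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $k\geq1$ be minimal with $J^k\subset I$, and suppose that $k\geq3$.
For $x_1,x_2\in J$ and $y\in J^{k-1}$, we have
\[
[x_1x_2,y]=[x_1,x_2y]+[x_2,yx_1]\in[A,I].
\]
Since $J^{k-1}\subset J^2$, the ideal $I+J^{k-1}$ is isotropic, which is a contradiction.
Thus $J^2\subset I$ and $\beta$ is defined.
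The relation $\la([A,I])=0$ gives
\begin{equation}\label{eq:balanced}
\beta(axb,y)=\beta(x,bya),\qquad a,b\in S,\ x,y\in W.
\end{equation}
If $W'\neq0$ is a sub-bimodule of $W$ with $\beta(W',W')=0$, then $I+W'$ is an isotropic ideal.
Hence
\begin{equation}\label{eq:aniso}
\beta(W',W')\neq0\quad\text{for every nonzero sub-bimodule }W'\subset W.
\end{equation}
By \eqref{eq:balanced}, the radical of $\beta$ is a sub-bimodule, so it is zero.

(2) Let $Z$ be the center of $S$ and $L$ the image of $Z\otimes_FZ$ in $\End_F(W)$.
This is a product of fields $L_j$.
Let $e_j$ be the corresponding idempotents and put $W_j=e_jW$.
By \eqref{eq:balanced}, the adjoint involution $*$ of $\beta$ preserves $L$, where it is induced by exchanging the two factors of $Z\otimes_FZ$.
If $e_j^*\neq e_j$, then $\beta(W_j,W_j)=0$, contrary to \eqref{eq:aniso}.
So $*$ preserves each $L_j$, and the $W_j$ are pairwise orthogonal.

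Suppose that $*$ is trivial on $L_j$.
Then the left and right actions of $Z$ on $W_j$ agree, and they factor through the center $Z_0$ of one simple factor $S_0$ of $S$.
Thus $W_j$ is a module over $S_0\otimes_{Z_0}S_0^{\mathrm{op}}\cong\End_{Z_0}(S_0)$, and hence a direct sum of copies of the bimodule $S_0$.
In particular, it contains an element $w\neq0$ which commutes with $S$.
For $a,b\in S$, we have $bw^2\in I$ and
\[
\beta(aw,bw)=\la([a,b]w^2)=\la([a,bw^2])=0.
\]
So the sub-bimodule $Sw$ contradicts \eqref{eq:aniso}.
\end{proof}

\subsection{Reduction to a semisimple algebra}

\begin{prop}\label{prop:algebra}
Let $\pi$ be an irreducible representation of $A_E^\times$ and $\chi$ a character of $A^\times$ trivial on $1+J$.
Suppose that $\Ext^i_{A^\times}(\pi,\chi)\neq0$ for some $i$.
Then there are a semisimple $F$-algebra $S$, an irreducible representation $\sigma$ of $S_E^\times$ and a character $\chi'$ of $S^\times$ such that
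\[
\Ext^i_{A^\times}(\pi,\chi)\cong\Ext^i_{S^\times}(\sigma,\chi')\qquad\text{for all }i\geq0.
\]
\end{prop}

\begin{proof}
We use induction on $\dim A$.
Consider the pairs $(I,\la)$ of the previous subsection which satisfy
\[
\pi(\exp x)=\psi(\la^\sharp(x)),\qquad x\in I_E.
\]
The pair $(0,0)$ is one of them.
Choose one with $I$ maximal, and put $\fn_0=\ker\la^\sharp$.
This is a Lie ideal of $A_E$, stable under $A_E^\times$ and $c$.
The normal unipotent subgroup $\bN_0=\exp\fn_0$ acts trivially on $\pi$.

\underline{Case 1.}\hspace{3pt}
Suppose that there is an isotropic ideal $I'$.
Let $\bN$ be the unipotent subgroup with $\bN(F)=1+I'_E$.
Then $\bN/\bN_0$ is commutative, so Proposition \ref{prop:orbit} applies.
By our assumption, $\cO^-$ is not empty.
Take $\mu\in I'^*$ with $\mu^\sharp\in\cO^-$, and put
\[
B=\{b\in A\mid\mu(bx)=\mu(xb)\text{ for all }x\in I'\}.
\]
This is a subalgebra of $A$, and the stabilizer of $\mu^\sharp$ in $A_E^\times$ is $B_E^\times$.

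We claim that $\cO^-$ is a single $A^\times$-orbit.
Let $g\in A_E^\times$ be such that $g\mu^\sharp\in\cO^-$.
Then $g^c\mu^\sharp=g\mu^\sharp$, so $z=g^{-1}g^c$ lies in $B_E^\times$, and $zz^c=1$.
The ratio $t/t^c$ takes infinitely many values for $t\in E^\times$.
We can therefore choose $t$ so that $b=t+t^cz$ is invertible in $B_E$.
We have $zb^c=b$, hence $gb\in A^\times$, and $g\mu^\sharp=gb\mu^\sharp$.
This proves the claim.

Proposition \ref{prop:orbit} now gives
\[
\Ext^i_{A^\times}(\pi,\chi)\cong\Ext^i_{B^\times}(\pi_{\mu^\sharp},\chi\delta_{B^\times,A^\times}),
\]
where the character on the right is trivial on $1+\rad B$.
If $B=A$, then $\cO=\{\mu^\sharp\}$, and the pair $(I',\mu)$ contradicts the maximality of $I$.
So $B\neq A$, and the induction hypothesis finishes this case.

\underline{Case 2.}\hspace{3pt}
Suppose that there is no isotropic ideal.
Write $A=S\oplus W\oplus I$ as in Lemma \ref{lem:anisotropic}.
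If $W=0$, then $1+J_E$ acts on $\pi$ by a character which is trivial on $1+J$.
The restriction $\sigma$ of $\pi$ to $S_E^\times$ is irreducible, and Lemma \ref{lem:ext}(1) gives the assertion.

Assume that $W\neq0$, so that $\la\neq0$.
The quotient of $A_E^\times$ by $\bN_0(F)$ is of Jacobi type.
It has the Levi subgroup $S_E^\times$, and the Lie algebra of its unipotent radical is $W_E\oplus I_E/\fn_0$.
The symplectic form on the $F$-space $W_E$ is $\beta^\sharp(x,y)=\la^\sharp([x,y])$.

By Lemma \ref{lem:anisotropic}(2), $W_E$ is the orthogonal sum of the $L_j$-vector spaces $(W_j)_E$.
On each of them, $\beta^\sharp=\Tr_{L_j/F}\circ\,h_j$ for a unique non-degenerate skew-Hermitian form $h_j$ over $(L_j,*)$.
Conjugation by $S_E^\times$ is $L_j$-linear and preserves $\beta^\sharp$.
So the map $S_E^\times\to\Sp(W_E)$ factors through the product of the unitary groups $\mathrm{U}(h_j)$.

The metaplectic extension by $\C^\times$ splits over a unitary group (\cite[Chapter 3]{MVW87}, \cite{Kud94}).
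In other words, the Heisenberg representation attached to $(W_j)_E$ extends to a smooth representation of the semidirect product with $\mathrm{U}(h_j)$.
Taking the tensor product over $j$, we see that the hypothesis of Proposition \ref{prop:jacobi}(3) holds.
That proposition and \eqref{eq:quotient} give the assertion, with $\chi'=\chi\xi^{-1}$.
\end{proof}

\section{Main theorems}

\begin{thm}\label{thm:reduction}
Let $G$ be a cover of a linear algebraic group $\bG$ and $\pi$ an irreducible representation of $G$.
There are a cover $R$ of a reductive group $\bR$ and an irreducible representation $\sigma$ of $R$ with the following property.
For every symmetric pair $(G,H)$ and every coefficient $\tau$, there are an integer $k\geq0$, symmetric pairs $(R,H_1),\ldots,(R,H_k)$ and finite dimensional representations $\tau_j$ of $H_j$ such that
\[
\Ext^i_H(\pi,\tau)\cong\bigoplus_{j=1}^k\Ext^i_{H_j}(\sigma,\tau_j)\qquad\text{for all }i\geq0.
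\]
\end{thm}

\begin{proof}
By induction, we may assume the theorem for all groups smaller than $\bG$.
If $\bG$ is reductive, take $(R,\sigma)=(G,\pi)$.

Suppose that $\bG$ is of Jacobi type.
By Lemma \ref{lem:mackey}, $\exp\fz$ acts on $\pi$ by a character.
If this character is trivial, use \eqref{eq:quotient} and the induction hypothesis for $\bG/\exp\fz$.
Otherwise, take the pair $(R,\sigma)$ of Proposition \ref{prop:jacobi}(1).
Given $\theta$, we may construct this pair from a $\theta$-stable $(\bR,W)$, and Proposition \ref{prop:jacobi}(2) gives the formula with $k\leq1$.

In the remaining case, take $\fv$ as in Lemma \ref{lem:smaller}.
Apply Section 3 with $\bN=\exp\fv$ and $\bN_0=1$, and let $\cO\subset\fv^*$ be the orbit of $\pi$.
For $\la\in\cO$, the irreducible representation $\pi_\la$ factors through
\[
\overline{G}_\la=G_\la/\exp(\ker\la),
\]
which is a cover of a group smaller than $\bG$.
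The pairs $(\overline{G}_\la,\pi_\la)$ with $\la\in\cO$ are isomorphic to one another by conjugation.
So the induction hypothesis provides one pair $(R,\sigma)$ which works for all of them.

Let $\theta$ be an involution of $\bG$ and $\tau$ a coefficient.
Since $\fv$ is $\theta$-stable, Proposition \ref{prop:orbit} and \eqref{eq:quotient} give
\[
\Ext^i_H(\pi,\tau)\cong\bigoplus_{\la\in H\bs\cO^-}\Ext^i_{\overline{H}_\la}(\pi_\la,\tau\delta_{H_\la,H}),
\]
where $\overline{H}_\la$ is the image of $H_\la$ in $\overline{G}_\la$.
The sum is finite, each $(\overline{G}_\la,\overline{H}_\la)$ is a symmetric pair, and each $\tau\delta_{H_\la,H}$ is a coefficient of it.
Applying the property of $(R,\sigma)$ to every summand completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A} follows from Theorem \ref{thm:reduction} and Proposition \ref{prop:reductive}.
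Theorem \ref{thm:B} follows from Propositions \ref{prop:algebra} and \ref{prop:flicker}.
\end{proof}

The smooth vectors of an irreducible unitary representation of $G$ need not form an irreducible smooth representation.
The next lemma is enough for the passage to $L^2(H\bs G)$.

\begin{lem}\label{lem:unitary}
Every irreducible unitary representation $\Pi$ of a cover $G$ contains a dense irreducible smooth subrepresentation.
\end{lem}

\begin{proof}
Any nonzero invariant subspace is dense, so only existence is at issue.
We follow the induction in the proof of Theorem \ref{thm:reduction}.
If $\bG$ is reductive, then $\Pi$ is admissible by Bernstein's theorem (see \cite{BE21} for covers), and its space of smooth vectors is irreducible.

Suppose that $\bG$ is of Jacobi type.
If $\exp\fz$ acts trivially, we pass to the quotient.
Otherwise the Stone--von Neumann theorem expresses $\Pi$ as the Hilbert tensor product of an irreducible unitary representation of $R$ and the unitary Weil representation.
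Then $\Pi$ contains $\sigma\otimes\omega$, where $\sigma$ is the space of smooth vectors of the first factor.
This subrepresentation is irreducible, because each of its $\bU(F)$-stable subspaces has the form $\sigma'\otimes\omega$.

In the remaining case, take $\fv$ as in Lemma \ref{lem:smaller}.
The orbits in $\fv^*$ are locally closed.
By Mackey's theorem \cite{Mac58}, $\Pi$ is therefore unitarily induced from an irreducible unitary representation of some $G_\la$ on which $\exp\fv$ acts by $\psi_\la$.
By the induction hypothesis, the latter contains an irreducible smooth subrepresentation $\sigma$.
Then $\Pi$ contains $\ind_{G_\la}^G(\sigma\delta_{G_\la,G}^{1/2})$, which is irreducible by Lemma \ref{lem:mackey}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By definition, $L^2(H\bs G)$ is the completion of $\cS=\ind_H^G\delta_{H,G}^{1/2}$.
The group $G=\bG(F)$ is of type I by \cite{BE21}.
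Hence there is a decomposition over the unitary dual,
\[
L^2(H\bs G)\cong\int^\oplus\Pi\,\widehat{\otimes}\,M_\Pi\,d\nu(\Pi),
\]
with multiplicity spaces $M_\Pi$.
We use the method of Gelfand and Kostyuchenko, as in \cite{Ber88}.
Both $\cS$ and $C_c^\infty(G)$ have countable dimension.
So, by choosing measurable sections which represent a basis of $\cS$, we obtain for almost every $\Pi$ an equivariant map $\alpha_\Pi\colon\cS\to\Pi\,\widehat{\otimes}\,M_\Pi$ with dense image.

Fix such a $\Pi$.
Let $\pi\subset\Pi$ be as in Lemma \ref{lem:unitary}, and let $\bar\pi$ be its complex conjugate.
For $m\in M_\Pi$, the map $(f,v)\mapsto\langle\alpha_\Pi(f),v\otimes m\rangle$ is an invariant bilinear form on $\cS\times\bar\pi$.
By density, it is nonzero if $m\neq0$.
We obtain a conjugate-linear injection
\[
M_\Pi\hookrightarrow\Hom_G(\bar\pi,\cS^\vee)\cong\Hom_H(\bar\pi,\delta_{H,G}^{1/2}).
\]
The character $\delta_{H,G}^{1/2}$ is a coefficient, so Theorems \ref{thm:A} and \ref{thm:B} apply.
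\end{proof}

\begin{rem}
The hypothesis on $\tau$ in Theorem \ref{thm:A} cannot be dropped.
Let $G$ be a Heisenberg group with $W\neq0$, and let $\theta$ act by $-1$ on $W$ and trivially on $\fz$.
Then $H$ is the center of $G$, and $\Hom_H(\omega,\psi_\la)$ is the full linear dual of $\omega$, which is infinite dimensional.
\end{rem}

\begin{rem}
Theorem \ref{thm:B} does not extend to the Galois pairs of all split solvable groups.
Let $G=E^\times\ltimes E$ be the Borel subgroup of $\SL_2(E)$, where $t\in E^\times$ acts by $t^2$, and let $H=F^\times\ltimes F$.
Put $\la(x+\iota y)=y$, so that $G_\la=\{\pm1\}\times E$, and let $\pi=\ind_{G_\la}^G(1\otimes\psi_\la)$.
The set $\cO^-$ is identified with $F^\times\cap(E^\times)^2=(F^\times)^2\sqcup\iota^2(F^\times)^2$, which consists of two $H$-orbits.
By Proposition \ref{prop:orbit}, the irreducible representation $\pi$ has multiplicity two.
\end{rem}

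\end{document}
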